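\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title{Nonuniqueness of product decompositions of torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S12; Secondary 57R55, 55Q45, 14M25}
\keywords{unique decomposition problem, cancellation, torus manifolds, quasitoric manifolds, Lin's theorem}

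\begin{document}
\begin{abstract}
We prove that unique decomposition and cancellation fail, up to diffeomorphism, for torus manifolds with vanishing odd-degree cohomology. Such a manifold can be a product of two indecomposable factors and also a product of arbitrarily many.
\end{abstract}
\maketitle

\section{Introduction}

A closed manifold can split as a Cartesian product in essentially different ways. A large torus action makes the topology much more rigid, and one may hope that it restores uniqueness. The \emph{unique decomposition problem} of Masuda~\cite{Masuda} asks whether the indecomposable factors of a smooth complete toric variety are determined up to order and diffeomorphism. A positive answer would imply \emph{cancellation}: if $X\times Z$ and $Y\times Z$ are diffeomorphic, then so are $X$ and $Y$.

The problem makes sense in any class of manifolds that is closed under products. A \emph{torus manifold} is a closed connected orientable smooth $2a$-manifold with an effective smooth action of $T^a$ that has a fixed point. Torus manifolds with vanishing odd-degree integral cohomology share the basic features of toric varieties: the action is locally standard, and the cohomology is a quotient of a face ring~\cite{MP}. They include smooth complete toric varieties, quasitoric manifolds, and even-dimensional spheres. We call a torus manifold of positive dimension \emph{indecomposable} if it is not diffeomorphic to a product of two torus manifolds of positive dimension. The diffeomorphism is not required to respect the actions.

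Hatanaka~\cite{Hatanaka} solved Masuda's problem affirmatively when all factors have complex dimension at most two. She proved more generally that decompositions into copies of $\CP^1$ and simply connected four-dimensional torus manifolds, including $S^4$, are unique \cite[Theorem~4.4]{Hatanaka}. She also raised the problem for topological toric manifolds. Fu--Gong--Ivanov--Li~\cite{FGIL} recently found toric varieties with isomorphic cohomology rings and different homotopy types, but their examples stay distinct after multiplication by projective spaces. Wiemeler~\cite{Wiemeler} constructed exotic torus manifolds by putting extra topology into the orbit space, which the vanishing of odd-degree cohomology rules out.

We show that the extension of Hatanaka's theorem to all torus manifolds with vanishing odd-degree cohomology is false. Let $F_n=\CP^n\#\overline{\CP}{}^n$ be the blow-up of $\CP^n$ at a point.

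\begin{theorem}\label{thm:main}
For every $j\geq1$ and every sufficiently large $n$, there is an indecomposable quasitoric manifold $Y$ of dimension $8j+2n$ such that
$$
Y\times S^{2k}\quad\text{is diffeomorphic to}\quad(\CP^1)^{4j}\times F_n\times S^{2k}
$$
for all $k\geq 4j+n$.
\end{theorem}

Thus even the number of factors is not an invariant.

\begin{corollary}\label{cor:main}
Cancellation fails for torus manifolds with vanishing odd-degree cohomology. For every $j\geq1$, some such manifold is both a product of $2$ and a product of $4j+2$ indecomposable torus manifolds.
\end{corollary}

The sphere is the only factor here that is not quasitoric. We do not know whether it can be replaced by a toric or quasitoric manifold, so the problems posed in \cite{Masuda} and \cite{Hatanaka} for those smaller classes are not settled by this paper.

The manifold $Y$ is obtained by regluing a family of blow-ups by complex conjugation on part of the normal bundle. Choi~\cite{Choi} compares conjugation with other real automorphisms of the normal bundle of a rational curve, where the difference is null-homotopic. Over our center it is not. The diffeomorphism comes from the work of Becker--Schultz~\cite{BS} and Mazur~\cite{Mazur}; see \cite{BKS} for related cancellation phenomena. Indecomposability rests on Lin's theorem~\cite{Lin}, which was used by Stolz~\cite{Stolz} to detect exotic fixed point sets of involutions.

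\section{The quasitoric manifolds}\label{sec:construction}

Fix $j\geq1$, and put $d=4j$ and $B=(\CP^1)^d$. Let $q\colon B\to S^{8j}$ collapse the complement of a disk. Let $w$ generate $\widetilde{KO}(S^{8j})\cong\Z$, and let $\eta\in KO^{-1}(\mathrm{pt})$ be the class of the automorphism $-1$ of $\R$. By Bott periodicity, $\eta w$ is the nonzero element
$$
\gamma\in\pi_{8j}(\SO)\cong\Z/2.
$$
The element $J\gamma\in\pi_{8j}^s$ has order two~\cite{Adams}. It is a multiple of the stable Hopf map, also denoted by $\eta$, because $\gamma$ is the composite of that map with a generator of $\pi_{8j-1}(\SO)$.

For $a\in\Z^d$, let $L_a$ be the line bundle of multidegree $a$ on $B$. We have
$$
K(B)=\Z[\xi_1,\ldots,\xi_d]/(\xi_1^2,\ldots,\xi_d^2)\quad\text{and}\quad[L_a]=\prod_i(1+a_i\xi_i).
$$
The classes $[L_a]$ span $K(B)$, and the sum of $[L_{(\pm a_1,\ldots,\pm a_d)}]$ over all $2^d$ choices of signs equals $2^d$. Hence every element of $\widetilde K(B)$ is the reduced class of a direct sum of line bundles.

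Choose such sums $V$ and $U$ whose reduced classes are the complexifications of $q^*w$ and $-q^*w$. By adding trivial summands, we arrange that $V$ has even rank $r>8j$ and that $N=V\oplus U$ has any prescribed sufficiently large rank $n$. In these ranks bundles over $B$ are determined by their stable classes. Thus there are unitary isomorphisms
\begin{equation}\label{eq:bundles}
V\cong W\otimes_\R\C\quad\text{and}\quad\tau\colon N\xrightarrow{\ \cong\ }B\times\C^n,
\end{equation}
where $W$ is a real bundle with $[W]=r+q^*w$.

Write $V=L_{a^1}\oplus\cdots\oplus L_{a^r}$ and $U=L_{a^{r+1}}\oplus\cdots\oplus L_{a^n}$. Put $\varepsilon_i=-1$ for $i\leq r$ and $\varepsilon_i=1$ for $i>r$. Let $(t,\alpha,\beta)\in T^d\times S^1\times S^1$ act on $(S^3)^d\times S^{2n-1}\times S^3$ by
\begin{equation}\label{eq:action}
\bigl(b,(z_i),(s_0,s_1)\bigr)\longmapsto\bigl(tb,\ (t^{a^i}\alpha\beta^{\varepsilon_i}z_i),\ (\alpha^{-1}s_0,\beta^{-1}s_1)\bigr),
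\end{equation}
where $T^d$ acts on $(S^3)^d$ by the Hopf actions. This action is free. Indeed, an element fixing a point has $t=1$, one of $\alpha,\beta$ equals $1$ because $(s_0,s_1)\neq0$, and then so does the other because $z\neq0$. The product of spheres is the moment-angle manifold of $(\Delta^1)^{d+1}\times\Delta^{n-1}$. Therefore the quotient is a quasitoric manifold over this polytope \cite[Section~7.3]{BP}. We denote it by $Y$.

We will use a second description of $Y$. Let $\lambda$ be the tautological line bundle over $\CP^{n-1}$, and let
$$
D=\{(\ell,z)\mid \ell\in\CP^{n-1},\ z\in\ell,\ |z|\leq1\}
$$
be its disk bundle, with $\partial D=S^{2n-1}$. For a smooth map $g\colon B\to\SO(2n)$, define
$$
M(g)=(B\times D)\cup_g(B\times D)
$$
by identifying $(b,z)$ in the boundary of the first copy with $(b,g(b)z)$ in that of the second. We call the two copies the \emph{halves} and their common boundary the \emph{neck}. Homotopic maps give diffeomorphic manifolds, and
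$$
X\coloneqq M(1)=B\times F_n.
$$

\begin{proposition}\label{prop:reglue}
The manifold $Y$ is diffeomorphic to $M(\gamma\circ q)$.
\end{proposition}
\begin{proof}
On the part of $Y$ where $|s_1|\geq|s_0|$, use $\beta$ to make $s_1$ positive. This identifies that part with the tautological disk bundle over the projectivization of $N$. In the same way, the part where $|s_0|\geq|s_1|$ is the tautological disk bundle over the projectivization of $N'=\overline V\oplus U$. The bundles $N$ and $N'$ have the same underlying real bundle, and the two parts are glued by the identity of its unit sphere bundle.

Let $c$ be complex conjugation on $V=W\otimes\C$ and the identity on $U$. Then $\tau$ and $\tau c$ are unitary trivializations of $N$ and $N'$. Hence $Y\cong M(g)$ with $g=\tau c\tau^{-1}$. The automorphism $c$ is $-1$ on the real subbundle $iW$ and the identity on its complement. Since $r$ is even, $g$ takes values in $\SO(2n)$, and its class in $KO^{-1}(B)$ is
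$$
\eta\cdot[W]=q^*(\eta w).
$$
As $2n>\dim B+1$, it follows that $g$ is homotopic to $\gamma\circ q$.
\end{proof}

From now on we identify $Y$ with $M(\gamma\circ q)$. On each half of $M(g)$, the pullback of $\lambda$ has the section $s(b,\ell,z)=z$, which trivializes it over the neck. These trivializations glue the two pullbacks to a complex line bundle $\Lambda$ on $M(g)$ with a section $s$. The zero set of $s$ consists of two copies of $B\times\CP^{n-1}$.

A \emph{stable isomorphism} of real bundles is an isomorphism after adding trivial bundles to both sides. Two stable isomorphisms over a compact manifold $M$ differ, up to homotopy, by an element of $KO^{-1}(M)$. Fix a stable framing of $B$.

\begin{lemma}\label{lem:tangent}
There is a stable isomorphism $t_D\colon TD\to(n+1)\lambda$ with the following property. For every $g$, some stable isomorphism $TM(g)\to(n+1)\Lambda$ restricts on the first half to the product of $t_D$ with the framing of $B$. On the second half it restricts to the same product, changed by $g^{-1}$ and by a constant reflection.
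\end{lemma}
\begin{proof}
We have $TD=\Hom(\lambda,\lambda^\perp)\oplus\lambda$. Adding $\C=\Hom(\lambda,\lambda)$ gives
\begin{equation}\label{eq:euler}
TD\oplus\C\cong\Hom(\lambda,\C^n)\oplus\lambda,
\end{equation}
and the right-hand side is $(n+1)\lambda$ as a real bundle. This defines $t_D$.

Over $\partial D$, trivialize $\lambda$ by $s$ and identify $TD$ with $TS^{2n-1}\oplus\R=\C^n$. At a point $z$, the isomorphism \eqref{eq:euler} becomes the automorphism of $\C^n\oplus\C$ that fixes $z^\perp$ and exchanges the two trivial lines $\C z$ and $\C$. It is homotopic to the identity.

Consequently, the two copies of $t_D$ differ over the neck by the derivative of the gluing map. On $TB\oplus\C^n$ this derivative is block triangular. Its diagonal blocks are the identity and $g(b)$ composed with the reflection in the normal line of the neck. That line is trivial, so the reflection is stably homotopic to a constant one. The discrepancy is therefore pulled back from $B$, and it is removed by the stated change on the second half.
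\end{proof}

\section{Construction of a diffeomorphism}\label{sec:diffeo}

Let $G_n$ be the space of self-maps of $S^{2n-1}$ of degree one. Let $E_n\subset G_n$ consist of the maps that commute with scalar multiplication by $S^1$. Taking joins with the identity gives limits $G$ and $E$, with $\pi_i(G)=\pi_i^s$ for $i>0$. Becker and Schultz~\cite{BS} proved that
$$
\pi_i(E)\cong\pi_i^s(\Sigma\CP^\infty_+),
$$
and that $\pi_i(E)\to\pi_i(G)$ is induced by the $S^1$-transfer $\Sigma\CP^\infty_+\to S^0$. The transfer is a stable map, so the image is an ideal of $\pi_*^s$. This ideal contains $\eta$, which is represented by the loop $\alpha\mapsto\operatorname{diag}(\alpha,1,\ldots,1)$. Hence it contains $J\gamma$.

\begin{proposition}\label{prop:homotopy}
For all sufficiently large $n$, there is a homotopy equivalence $f\colon Y\to X$ with $f^*\Lambda\cong\Lambda$.
\end{proposition}
\begin{proof}
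By the preceding discussion, for large $n$ the map $\gamma\circ q\colon B\to G_n$ is homotopic to a map $h\colon B\to E_n$. View $\gamma\circ q$ and $h$ as self-maps of $B\times S^{2n-1}$ over $B$, and let $p\colon B\times S^{2n-1}\to B\times\CP^{n-1}$ be the projection.

The manifold $Y$ is the double mapping cylinder of $p$ and $p\circ(\gamma\circ q)$. It is therefore homotopy equivalent to the double mapping cylinder of $p$ and $p\circ h$. Since $h$ is equivariant, $p\circ h=\bar h\circ p$ for a fiber homotopy self-equivalence $\bar h$ of $B\times\CP^{n-1}$ with $\bar h^*\lambda\cong\lambda$. Thus this cylinder is homotopy equivalent to that of $p$ and $p$, which is $X$.

The resulting map $f$ satisfies $f^*\Lambda\cong\Lambda$ on each half. Since the neck has $H^1=0$, the same holds on $Y$.
\end{proof}

\begin{proposition}\label{prop:stable}
For $n$ as in Proposition~\ref{prop:homotopy} and $2k\geq\dim Y$, the manifolds $Y\times S^{2k}$ and $X\times S^{2k}$ are diffeomorphic.
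\end{proposition}
\begin{proof}
This is Mazur's argument~\cite{Mazur}. By general position, $f$ is homotopic to an embedding of $Y$ in the interior of $X\times D^{2k+1}$. By Lemma~\ref{lem:tangent} and Proposition~\ref{prop:homotopy}, the bundles $f^*TX$ and $TY$ are stably isomorphic. So the normal bundle of this embedding is stably trivial, and it is trivial because its rank exceeds $\dim Y$.

The complement of an open tubular neighborhood is a cobordism between $Y\times S^{2k}$ and $X\times S^{2k}$. It is simply connected by general position, and it is an $h$-cobordism by excision and duality. The $h$-cobordism theorem completes the proof.
\end{proof}

\section{A bordism obstruction}\label{sec:bordism}

Let $M$ be a closed manifold with a complex line bundle $\Lambda$. An \emph{$m$-structure} on $(M,\Lambda)$ is a stable isomorphism $TM\to(m+1)\Lambda$. The bordism group of $i$-manifolds with such data is
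$$
\Omega_i^{(m)}\cong\pi_{i-2m-2}\bigl(\CP^\infty_{-m-1}\bigr),
$$
where $\CP^\infty_{-m-1}$ is the Thom spectrum of $-(m+1)$ times the universal line bundle. Products with framed manifolds make $\Omega_*^{(m)}$ a module over $\pi_*^s$. The zero set of a transverse section of $\Lambda$ inherits an $(m-1)$-structure. This defines a homomorphism $\Omega_i^{(m)}\to\Omega_{i-2}^{(m-1)}$, which we call \emph{cutting}.

For even $m$, the reduced $KO$-cohomology of $\CP^m$ vanishes in all odd degrees~\cite{Fujii}. Since $B_+$ is stably a wedge of even-dimensional spheres, we obtain
\begin{equation}\label{eq:KO}
KO^{-1}(\CP^m)=KO^{-1}(\mathrm{pt})\quad\text{and}\quad KO^{-1}(B\times\CP^m)=KO^{-1}(B)\qquad(m\text{ even}).
\end{equation}

Let $c_m\in\Omega_{2m}^{(m)}$ be the class of $(\CP^m,\cO(1))$ with the structure $T\CP^m\oplus\C\cong(m+1)\cO(1)$. Cutting sends $c_m$ to $c_{m-1}$. By \eqref{eq:KO} and complex conjugation, for even $m$ every $m$-structure on $(\CP^m,\cO(-1))$ represents $\pm c_m$.

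\begin{lemma}\label{lem:lin}
For all sufficiently large $m$, we have $J\gamma\cdot c_m\neq0$.
\end{lemma}
\begin{proof}
Given an $m$-structure on $(M,\Lambda)$, pass to the circle bundle of $\Lambda^{\otimes2}$. There $\Lambda$ becomes the complexification of a real line bundle $\ell$, and the tangent bundle is stably $(2m+2)\ell$. This gives $\pi_*^s$-linear maps
$$
\Omega_i^{(m)}\longrightarrow\pi_{i-2m-1}\bigl(\RP^\infty_{-2m-2}\bigr),
$$
which carry cutting to the collapse maps of stunted projective spectra. The image $r_m\in\pi_{-1}(\RP^\infty_{-2m-2})$ of $c_m$ is represented by $\RP^{2m+1}$. In particular, its mod $2$ Hurewicz image is nonzero.

Lin's theorem \cite{Lin,LDMA} states that the homotopy inverse limit of the spectra $\RP^\infty_{-k}$ is the $2$-completion of $S^{-1}$. The homotopy groups of $\RP^\infty_{-k}$ are finite for odd $k$. Hence $\varprojlim_k\pi_*(\RP^\infty_{-k})$ is a free module over the $2$-adic completion of $\pi_*^s$ on one generator of degree $-1$. The element $(r_m)_m$ is not divisible by two, so it is a generator. Since $J\gamma$ has order two, $J\gamma\cdot r_m\neq0$ for some $m$, and then for all larger $m$.
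\end{proof}

\begin{proposition}\label{prop:nonbounding}
For all sufficiently large $n$, every $n$-structure on $(Y,\Lambda)$ represents a nonzero element of $\Omega^{(n)}_{8j+2n}$.
\end{proposition}
\begin{proof}
Fix an even $m$ with $J\gamma\cdot c_m\neq0$, and let $n>m$. Any $n$-structure on $(Y,\Lambda)$ is obtained from the one in Lemma~\ref{lem:tangent} by an element $\kappa\in KO^{-1}(Y)$.

Cut $n-m$ times. First use $s$, and then use the same sections of $\lambda$ on both copies of $B\times\CP^{n-1}$, chosen to vanish on linear subspaces. The result is two copies of $B\times\CP^m$, one in each half.

By \eqref{eq:KO}, the restriction of $\kappa$ to either copy is determined by its restriction to $B\times\{\mathrm{pt}\}$. Each of these two inclusions of $B$ in $Y$ is homotopic to a section of the neck $B\times S^{2n-1}\to B$. All such sections are homotopic because $2n-1>\dim B$. Therefore both restrictions of $\kappa$ are pulled back from the same element $\kappa_0\in KO^{-1}(B)$.

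Write $[B,\kappa_0]\in\pi_{8j}^s$ for the class of $B$ with its framing changed by $\kappa_0$. By Lemma~\ref{lem:tangent}, the two copies together represent
$$
\pm\bigl([B,\kappa_0]-[B,\kappa_0-q^*\gamma]\bigr)\cdot c_m,
$$
where the minus sign between the two terms comes from the reflection. The map $\gamma\circ q$ is constant outside a disk. Changing the framing by it thus amounts to a connected sum with a framed sphere representing $J\gamma$. The displayed class is therefore $J\gamma\cdot c_m$, whatever $\kappa$ is, and it is nonzero.
\end{proof}

\section{Indecomposability}\label{sec:indecomposable}

To apply Proposition~\ref{prop:nonbounding} to a product, we need one of the factors to bound. For quasitoric manifolds the next lemma also follows from the results of~\cite{MP2}. Cohomology has integer coefficients unless otherwise indicated.

\begin{lemma}\label{lem:bounds}
Let $A$ be a stably parallelizable torus manifold with
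$$
H^*(A)\cong\Z[e_1,\ldots,e_a]/(e_1^2,\ldots,e_a^2),\qquad\deg e_i=2,\quad a\geq1.
$$
Then $A$ bounds a compact stably parallelizable manifold.
\end{lemma}
\begin{proof}
We use the following results of Masuda and Panov~\cite{MP} on torus manifolds whose cohomology is generated in degree two. The action is locally standard. The characteristic submanifolds have a nerve $K$ whose maximal simplices have $a$ vertices, and the characteristic vectors of a maximal simplex form a basis of the lattice of $T^a$. The ring $H^*(A)$ is the quotient of the Stanley--Reisner ring $\Z[K]$ by the regular sequence of $a$ linear forms given by these vectors. The same description, with $K$ replaced by a link, holds for each characteristic submanifold.

\emph{Step 1: the nerve.} The complex $K$ has $a+b_2(A)=2a$ vertices. Dividing by a regular sequence of linear forms preserves the number and the degrees of the minimal relations. So $K$ has exactly $a$ minimal nonfaces, each with two elements. Since no face has more than $a$ vertices, these pairs are disjoint. Denote the corresponding pairs of submanifolds by $A_i,A_i'$ and their dual classes by $x_i,x_i'$. Every choice of one class from each pair is a basis of $H^2(A)$.

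\emph{Step 2: a semifree circle.} In $\Sym^2H^2(A)$, the product $x_ix_i'$ is a linear combination of the $e_k^2$. Since $x_i$ and $x_i'$ are primitive, either both equal $\pm e_k$ for some $k$, or
$$
x_i=pe_k+p'e_l\quad\text{and}\quad x_i'=\pm(pe_k-p'e_l)\qquad(k\neq l,\ pp'\neq0).
$$
Every $e_k$ occurs in at least one pair. Suppose that every $e_k$ occurs in at least two. By counting, each pair then involves two variables and each variable occurs in two pairs, so the pairs form cycles. The block of the matrix of $(x_1,\ldots,x_a)$ belonging to a cycle has determinant $P+Q$, where $P$ and $Q$ are the nonzero contributions of its two matchings. Replacing one $x_i$ of this cycle by $x_i'$ changes the determinant to $\pm(P-Q)$. Both determinants must be $\pm1$, which is impossible.

Hence some $e_k$ occurs in just one pair, say the first. Its coefficients in $x_1$ and $x_1'$ are $\pm1$ by the basis property. Taking the coefficient of $e_k$ in the linear relations shows that $A_1$ and $A_1'$ have the same characteristic vector up to sign. Let $S\subset T^a$ be the circle it generates. Every maximal simplex contains $A_1$ or $A_1'$. Therefore $S$ acts freely outside its fixed set $A_1\sqcup A_1'$.

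\emph{Step 3: the bounding manifold.} Remove invariant open tubular neighborhoods of $A_1$ and $A_1'$. What remains is a principal circle bundle $A_0$ over a compact manifold $A^*$ with $\partial A^*=A_1\sqcup A_1'$. The associated disk bundle $\widehat A$ over $A^*$ has boundary $A$ after its corners are rounded.

The restriction $H^*(A)\to H^*(A_1')$ is surjective. By duality and the Gysin sequence,
$$
H^*(A\setminus A_1')=H^*(A)/(x_1').
$$
Deleting the vertex $A_1'$ from $K$ leaves the star of $A_1$, so this quotient is $H^*(A_1)$. By excision, $A_0$ has zero cohomology relative to its boundary component over $A_1$. The Gysin sequence of the circle bundle now gives $H^i(A^*,A_1)\cong H^{i+2}(A^*,A_1)$ for all $i$, so these groups vanish.

Thus $A_1\to\widehat A$ is a homology equivalence, and $KO(\widehat A)\cong KO(A_1)$. Since $A_1\subset\partial\widehat A=A$ and $A$ is stably parallelizable, $T\widehat A$ is stably trivial.
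\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n$ large enough for Propositions~\ref{prop:homotopy} and~\ref{prop:nonbounding}. The required diffeomorphism is given by Proposition~\ref{prop:stable}. It remains to show that $Y$ is indecomposable.

By Proposition~\ref{prop:homotopy},
$$
H^*(Y)\cong\Z[e_1,\ldots,e_d,u,v]/(e_1^2,\ldots,e_d^2,\ uv,\ u^n+v^n),
$$
where $u$ and $v$ are dual to the two components of the zero set of $s$, and $c_1(\Lambda)=u+v$. Suppose that $Y$ is diffeomorphic to a product $A\times A'$ of torus manifolds of positive dimension. Both factors are retracts of $Y$. Hence their cohomology rings are torsion-free and generated in degree two, and $H^*(Y)=H^*(A)\otimes H^*(A')$.

Write a class $y\in H^2(Y)$ as $y_A+y_{A'}$. If $y^2=0$, then $y_A\otimes y_{A'}=0$. So each $e_i$ comes from one of the factors. The relation $uv=0$ gives
$$
u_Av_A=0,\qquad u_{A'}v_{A'}=0,\qquad u_A\otimes v_{A'}+v_A\otimes u_{A'}=0.
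$$
If $u_A$ and $u_{A'}$ were both nonzero, the last equation would give $v=\mu(u_A-u_{A'})$ for some nonzero $\mu\in\Q$. Then $u_A^2=u_{A'}^2=0$, and so $u^3=0$, which is false. We may therefore assume that $u_A=0$. The last equation then gives $v_A=0$.

It follows that $\Lambda$ is pulled back from $A'$, and that $H^*(A)$ is the subring generated by a nonempty subset of the $e_i$. Restricting Lemma~\ref{lem:tangent} to the factors shows that $TA$ is stably trivial and that $TA'$ is stably isomorphic to $(n+1)\Lambda$. By Lemma~\ref{lem:bounds}, $A=\partial\widehat A$ with $\widehat A$ stably parallelizable. Then $(\widehat A\times A',\Lambda)$ carries an $n$-structure, and its boundary is $(Y,\Lambda)$. This contradicts Proposition~\ref{prop:nonbounding}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The manifolds $\CP^1$ and $S^{2k}$ are indecomposable. So is $F_n$, since by the preceding argument its generators $u$ and $v$ come from the same factor of any product decomposition. Thus Theorem~\ref{thm:main} gives decompositions of lengths $2$ and $4j+2$. Since $X$ is decomposable and $Y$ is not, they are not diffeomorphic, although $X\times S^{2k}$ and $Y\times S^{2k}$ are.
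\end{proof}

\begin{remark}
The manifold $X=(\CP^1)^{4j}\times F_n$ is a smooth toric Fano variety, and $f\colon Y\to X$ is a homotopy equivalence preserving the stable tangent bundle. So the homotopy type and the stable tangent bundle of a smooth toric Fano variety need not determine its diffeomorphism type among quasitoric manifolds. The lower bound on $k$ is used only in Proposition~\ref{prop:stable}. Our obstruction vanishes on $Y\times\CP^1$, and we do not know whether $Y\times Z$ and $X\times Z$ are diffeomorphic for some toric or quasitoric manifold $Z$.
\end{remark}

\end{document}
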